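\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Kbar}{\overline{K}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}

\title{Growth in $\SL_n(\Z/p\Z)$ without dimensional estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gill and Helfgott that a generating set $A$ of $\SL_n(\Z/p\Z)$ with $|A|<p^{n+1-\delta}$ satisfies $|A\cdot A\cdot A|\geq C|A|^{1+\epsilon}$. The proof uses only linear algebra, counting and the simplicity of $\PSL_n$. Together with standard facts about characters, it also gives the full product theorem for $\SL_n(\F_q)$.
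\end{abstract}
\maketitle

Helfgott showed that generating sets of $\SL_2(\F_p)$ and $\SL_3(\F_p)$ grow rapidly \cite{H2,H3}, and Gill and Helfgott \cite{GH} extended this to small sets in $\SL_n(\F_p)$. Breuillard, Green and Tao \cite{BGT} and Pyber and Szab\'o \cite{PS} then treated all finite simple groups of Lie type of bounded rank. Here we give an elementary and self-contained proof of the theorem of \cite{GH}.\footnote{In the arXiv version of \cite{GH} the condition on $|A|$ is printed as one of two alternatives. Read literally, that statement fails when $A$ is the whole group. The title and the proof in \cite{GH} take the condition as a hypothesis, and so do we.}

\begin{main}
Given $n\geq 2$ and $\delta>0$, there exist $\epsilon,C>0$ with the following property. If $p$ is a prime and $A$ is a generating set of $\SL_n(\Z/p\Z)$ with $|A|<p^{n+1-\delta}$, then $|A\cdot A\cdot A|\geq C|A|^{1+\epsilon}$.
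\end{main}

The simplest proofs known to us, those of \cite{BGT,PS}, show that if $A$ does not grow, then the set of tori containing a regular element of $A\cdot A$ is closed under conjugation. We keep this \emph{pivoting} argument. In those papers most of the work goes into the \emph{dimensional estimates} that feed it. These are bounds of the shape
\[|A\cap V|\ll |A^k|^{\dim V/\dim \SL_n}\]
for varieties $V$, in the manner of \cite{H3,LP}, and they require the theory of dimension and degree of varieties. The value of the exponent matters: one shows that a torus holds about $|A|^{(n-1)/(n^2-1)}$ elements of $A\cdot A$, and its singular part at most about $|A|^{(n-2)/(n^2-1)}$. The explicit treatment in \cite{BDH} follows the same plan.

Our approach is to compare these two counts without estimating either of them. If the singular part of a torus were too large, we could translate it and then conjugate it by $A$, obtaining $\gg|A|$ elements on a single hypersurface (Lem.~\ref{l:torus}). Any power saving for hypersurfaces rules this out, and a power saving follows from a short induction on the dimension of a vector space (Prop.~\ref{p:hyper}).

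\section{Notation and background}

We fix $n\geq2$ and write $G=\SL_n(K)$, where $K$ is a finite field with $q$ elements. Constants implied by $\ll$ and $\gg$ depend only on $n$.

\subsection{Product sets}

For a finite non-empty subset $A$ of a group, put
\[A^k=\{a_1\cdots a_k \mid a_i\in A\},\qquad \tau(A)=|A^3|/|A|.\]
We call $A$ \emph{symmetric} if $A=A^{-1}$ and $1\in A$. The following lemma is standard and goes back to Ruzsa (see \cite[Lem.~2.2]{H3}); we include its proof.

\begin{lem}\label{l:ruzsa}
\begin{enumerate}
\item If $A$ is symmetric and $k\geq3$, then $|A^k|\leq\tau(A)^{k-2}|A|$.
\item For any $A$, the set $B=A\cup A^{-1}\cup\{1\}$ satisfies $\tau(B)\leq15\,\tau(A)^3$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X,Y,Z$ be finite sets, and fix a factorisation $w=yz$ of each $w\in YZ$. The map $(x,w)\mapsto(yx^{-1},xz)$ is injective on $X\times YZ$, so
\[|X|\,|YZ|\leq|YX^{-1}|\,|XZ|.\]
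For symmetric $A$ this gives $|A||A^{k+1}|\leq|A^k||A^3|$, and (1) follows. For general $A$, taking $X=A^{\pm1}$ gives
\[|A||AAA^{-1}|,\ |A||A^{-1}AA|\leq|A^2||A^3|,\qquad |A||AA^{-1}A|\leq|A^2||A^{-1}A^{-1}A|.\]
A set and its inverse have the same size, so each of the eight sets $A^{\pm1}A^{\pm1}A^{\pm1}$ has at most $\tau(A)^3|A|$ elements. The same then holds for shorter products, and $B^3$ is the union of fifteen products of length at most three.
\end{proof}

\subsection{Regular elements and tori}

From here to the end of \S\ref{s:tori} we assume that $q>2n^2$. We use two classical facts: $|G|\gg q^{n^2-1}$, and every proper normal subgroup of $G$ consists of scalars, and so has order at most $n$.

We write $\cl(g)$ for the conjugacy class of $g$ in $G$. We call $g$ \emph{regular} if it has $n$ distinct eigenvalues in $\Kbar$. A \emph{torus} is the centraliser in $G$ of a regular element.

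\begin{lem}\label{l:basic}
Let $g\in G$ be regular and let $T=C_G(g)$.
\begin{enumerate}
\item Every regular element of $T$ has centraliser $T$.
\item Each conjugacy class of $G$ meets $T$ in at most $n!$ elements.
\item $T$ has at least $|\cl(g)|/n!$ conjugates in $G$.
\item $|T|\ll q^{n-1}$, and so $|\cl(g)|\gg q^{n^2-n}$.
\end{enumerate}
\end{lem}

\begin{proof}
Diagonalise $g$ over $\Kbar$. Then $T$ consists of the elements of $G$ that are diagonal in the new basis, which gives (1) and (2). By (2), $|N_G(T):T|\leq n!$, which gives (3). The matrices over $K$ that commute with $g$ form a space of dimension $n$, and each line through the origin contains at most $n$ matrices of determinant $1$. This gives (4).
\end{proof}

Let $x_1,\dots,x_n$ be the eigenvalues of $x\in G$, listed with multiplicity. For $\lambda\in\Kbar$, define the conjugation-invariant set
\[V_\lambda=\{x\in G\mid x_i=\lambda x_j\text{ for some }i\neq j\}.\]

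\begin{lem}\label{l:V}
The set $V_\lambda$ is the zero set in $G$ of a polynomial over $\Kbar$ of degree at most $n^2$ in the matrix entries, and $V_\lambda\neq G$.
\end{lem}

\begin{proof}
The product $\prod_{i\neq j}(x_i-\lambda x_j)$ is symmetric of degree $n(n-1)$ in the eigenvalues. The $r$th elementary symmetric function of the eigenvalues is a polynomial of degree $r$ in the entries, so the first claim follows. For $u\in K^*$, the matrix $\diag(u^{n-1},u^{n-3},\dots,u^{1-n})$ lies in $V_\lambda$ only if $u^{2r}=\lambda$ for some $r$ with $0<|r|<n$. This happens for at most $2n(n-1)<q-1$ values of $u$.
\end{proof}

\section{A bound for hypersurfaces}

Let $W$ be the space of polynomials over $\Kbar$ of degree at most $n^2$ in the $n^2$ matrix entries. Put $d=\dim W$ and $\eta=2^{-d}$.

Call $X\subset G$ \emph{closed} if it is the set of common zeros in $G$ of some subset of $W$. Its \emph{rank} is the codimension in $W$ of the space of polynomials vanishing on $X$. Since $1\in W$, the empty set is closed and is the only closed set of rank $0$. Intersections of closed sets are closed, and a closed proper subset of a closed set has smaller rank. For $g,h\in G$, the map $x\mapsto gxh$ is linear and invertible, so $gXh$ is closed if $X$ is. As $|gXh|=|X|$, we conclude that, for closed $X$,
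\begin{equation}\label{e:drop}
\text{if $gXh\neq X$, then $X\cap gXh$ is closed and of smaller rank than $X$.}
\end{equation}

The next result is a weak substitute for a dimensional estimate. The idea of intersecting translates comes from escape from subvarieties \cite{EMO}, and that of counting the fibres of a product map comes from \cite{LP}.

\begin{prop}\label{p:hyper}
Let $A$ be a symmetric generating set of $G$, and let $X\neq G$ be closed. Then $|A\cap X|\leq2n|A^3|^{1-\eta}$.
\end{prop}

\begin{proof}
Let $\mu_r$ be the maximum of $|A\cap X|$ over closed sets $X\neq G$ of rank at most $r$, so that $\mu_0=0$. We claim that, for $r\geq1$,
\begin{equation}\label{e:rec}
\mu_r^2\leq n\mu_r+|A^3|\,\mu_{r-1}.
\end{equation}
We may assume that $\mu_r>0$. Choose $X$ attaining the maximum, put $Y=A\cap X$, and let $H=\{h\in G\mid hX=X\}$. Since $X$ is neither empty nor all of $G$, the subgroup $H$ is proper.

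Suppose first that $H$ is normal, so that $|H|\leq n$. Map $Y\times Y$ to $A^2$ by $(x,y)\mapsto xy^{-1}$. A pair in the fibre over $z$ is determined by $x$, and $x\in A\cap X\cap zX$. By \eqref{e:drop}, the fibre has at most $\mu_{r-1}$ elements if $z\notin H$. The remaining fibres, at most $n$ in number, have at most $\mu_r$ elements each. This gives \eqref{e:rec}.

Suppose now that $H$ is not normal. As $A$ generates $G$, some $a\in A$ has $aHa^{-1}\neq H$. For every $z\in G$, the stabiliser of $aXz$ under left multiplication is $aHa^{-1}$, and so $aXz\neq X$. Map $Y\times Y$ to $A^3$ by $(x,y)\mapsto y^{-1}a^{-1}x$. A pair in the fibre over $z$ is determined by $x$, and $x\in A\cap X\cap aXz$. By \eqref{e:drop}, every fibre has at most $\mu_{r-1}$ elements, and again we have \eqref{e:rec}.

From \eqref{e:rec} we get $\mu_r\leq n+(|A^3|\mu_{r-1})^{1/2}$. Since $n+\sqrt{2n}\leq2n$, induction gives $\mu_r\leq2n|A^3|^{1-2^{-r}}$. Now take $r=d$.
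\end{proof}

\begin{cor}\label{c:V}
Let $A$ be a symmetric generating set of $G$. For all $k\geq1$ and $\lambda\in\Kbar$,
\[|A^k\cap V_\lambda|\leq2n\,\tau(A)^{3k}|A|^{1-\eta}.\]
\end{cor}

\begin{proof}
By Lem.~\ref{l:V} we may apply Prop.~\ref{p:hyper} to $A^k$ and $V_\lambda$. Then use Lem.~\ref{l:ruzsa} to bound $|A^{3k}|$.
\end{proof}

\section{From hypersurfaces to tori}\label{s:tori}

Throughout this section $A$ is a symmetric generating set of $G$, and we put
\[\tau=\tau(A),\qquad m=\binom n2,\qquad k=4m+4.\]
Let $\Lambda$ be the set of roots of unity in $\Kbar$ of order at most $m$; thus $1\in\Lambda$ and $|\Lambda|\ll1$. We call $g\in G$ \emph{generic} if it lies in no $V_\lambda$ with $\lambda\in\Lambda$. Generic elements are regular, and their conjugates are generic. Define
\[N(g)=|\{aga^{-1}\mid a\in A\}|.\]
This is the number of left cosets of $C_G(g)$ that meet $A$, so it depends on $g$ only through $C_G(g)$.

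\subsection{Comparing a torus with its non-generic part}

Part (1) of the next lemma is the orbit--stabiliser principle, as used in \cite{H2,H3}. Part (2) is the new step. We never need to know the size of $N(g)$, because it appears in both parts.

\begin{lem}\label{l:torus}
Let $g\in A^4$ be generic and let $T=C_G(g)$. Then
\begin{enumerate}
\item $|A^2\cap T|\geq|A|/N(g)$;
\item the set $S$ of non-generic elements of $A^2\cap T$ satisfies
\[|S|\ll\tau^{3k}|A|^{1-\eta}/N(g).\]
\end{enumerate}
\end{lem}

\begin{proof}
Some coset $aT$ with $a\in A$ contains at least $|A|/N(g)$ elements of $A$. Multiplying them on the left by $a^{-1}$ gives (1).

For (2), diagonalise $T$ over $\Kbar$, and write $t_1,\dots,t_n$ for the diagonal entries of $t\in T$. Let $s\in S$. By definition, $s_i=\zeta s_j$ for some $i\neq j$ and some $\zeta\in\Lambda$. Moreover, $g^es$ is regular for some $e\in\{0,1,\dots,m\}$. Indeed, for each of the $m$ pairs $u<v$, the equation $g_u^es_u=g_v^es_v$ holds for at most one of these $m+1$ exponents, since two solutions would force $g_u/g_v\in\Lambda$.

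There are $\ll1$ possible tuples $(i,j,\zeta,e)$, so one tuple serves for all $s$ in some $S'\subset S$ with $|S'|\gg|S|$. Put $R=g^eS'$ and $\lambda=\zeta(g_i/g_j)^e$. Then $R$ consists of regular elements, and
\[R\subset A^{4m+2}\cap T\cap V_\lambda.\]
For $r\in R$, consider the set $\{ara^{-1}\mid a\in A\}$. It lies in $A^k\cap V_\lambda$, and by Lem.~\ref{l:basic}(1) it has exactly $N(g)$ elements. By Lem.~\ref{l:basic}(2), no element of $G$ lies in more than $n!$ of these $|R|$ sets. Hence
\[|R|\,N(g)\leq n!\,|A^k\cap V_\lambda|.\]
Since $|R|\gg|S|$, Cor.~\ref{c:V} gives (2).
\end{proof}

\subsection{Sets that do not grow}

We can now run the pivoting argument of \cite{BGT,PS}.

\begin{prop}\label{p:class}
There is a constant $c>0$, depending only on $n$, such that if $\tau^{3k}\leq c|A|^\eta$, then some regular $g\in G$ satisfies
\[|A^4\cap\cl(g)|\gg|\cl(g)|/\tau.\]
\end{prop}

\begin{proof}
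Take $c$ small. By Cor.~\ref{c:V}, the sets $V_\lambda$ with $\lambda\in\Lambda$ do not cover $A$, so $A$ contains a generic element $g_0$. By Lem.~\ref{l:torus}, for every generic $g\in A^4$,
\begin{equation}\label{e:many}
\text{$A^2\cap C_G(g)$ contains at least $\frac{|A|}{2N(g)}$ generic elements.}
\end{equation}

Call a torus \emph{involved} if it contains a generic element of $A^2$. Suppose that $T$ is involved, with $g\in A^2\cap T$ generic, and let $a\in A$. Then $aga^{-1}$ is a generic element of $A^4$ with centraliser $aTa^{-1}$. By \eqref{e:many}, $aTa^{-1}$ is involved. As $A$ generates $G$, it follows that all the conjugates $T_1,\dots,T_h$ of $C_G(g_0)$ are involved.

Choose a generic element $g_i\in A^2\cap T_i$ for each $i$. By Lem.~\ref{l:basic}(1), $C_G(g_i)=T_i$, and distinct tori have no generic element in common. Thus \eqref{e:many} gives
\[\tau|A|\geq|A^2|\geq\sum_{i=1}^h\frac{|A|}{2N(g_i)},\]
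and so $N(g_i)\geq h/(2\tau)$ for some $i$. Finally, $|A^4\cap\cl(g_i)|\geq N(g_i)$, and $h\geq|\cl(g_i)|/n!$ by Lem.~\ref{l:basic}(3).
\end{proof}

\section{Growth of small sets}

When $n\geq3$, a regular conjugacy class is already large enough for our purposes. When $n=2$ we need one more count.

\begin{lem}\label{l:two}
If all the elements of $X\subset\SL_2(K)$ have the same trace $\theta$, then $|X|^2\leq(2q+2)|XX^{-1}|$.
\end{lem}

\begin{proof}
Let $z\in\SL_2(K)$ with $z\neq\pm1$. A pair $(x,y)\in X\times X$ with $xy^{-1}=z$ is determined by $y$, and $\tr(y)=\tr(zy)=\theta$. As $z$ is not scalar, in a suitable basis of $K^2$ we have $z=\left(\begin{smallmatrix}0&-1\\1&w\end{smallmatrix}\right)$. The two equations then read
\[y_{11}=\theta-y_{22},\qquad y_{12}=y_{21}+\theta-wy_{22}.\]
For each value of $y_{22}$, the condition $\det y=1$ is now a quadratic equation in $y_{21}$ with leading coefficient $-1$. So there are at most $2q$ such pairs. Summing over all $z$ gives $|X|^2\leq2|X|+2q|XX^{-1}|$, and $|X|\leq|XX^{-1}|$.
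\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $K=\Z/p\Z$. We show that $\tau(A)\gg|A|^\epsilon$, where
\[\epsilon=\min\left\{\frac{\eta}{9k},\ \frac{\delta}{24(n+1)}\right\}.\]
If $p\leq2n^2$, then $|A|\ll1$ and this is trivial, so assume that $p>2n^2$. Put $B=A\cup A^{-1}\cup\{1\}$ and $\tau=\tau(B)$. By Lem.~\ref{l:ruzsa}(2), it is enough to prove that $\tau\gg|A|^{3\epsilon}$.

If $\tau^{3k}>c|B|^\eta$, we are done. Otherwise Prop.~\ref{p:class} and Lem.~\ref{l:basic}(4) give a set $X\subset B^4$, contained in one conjugacy class, with $|X|\gg p^{n^2-n}/\tau$. If $n\geq3$, then
\[p^{n+1}\leq p^{n^2-n}\ll\tau|B^4|\leq\tau^3|B|.\]
If $n=2$, then Lem.~\ref{l:two} gives
\[p^3\ll\tau^2|X|^2/p\ll\tau^2|B^8|\leq\tau^8|B|.\]
Since $|B|\leq3|A|<3p^{n+1-\delta}$, in both cases $\tau^8\gg p^\delta>|A|^{\delta/(n+1)}$, as required.
\end{proof}

\section{Generalisations}

We have made no use of the fact that $K$ is a prime field, and the bound on $|A|$ entered only in the last line. Replacing Lem.~\ref{l:two} by a character sum removes that bound. We thus recover the product theorem of \cite{BGT,PS} for $\SL_n$.

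We quote three standard results. Let $D$ be the least degree of a non-trivial irreducible complex character of $G$.
\begin{itemize}
\item If $q>9$, then $D\geq(q^{n-1}-1)/2$ \cite{LS}.
\item If $A\subset G$ and $|A|>|G|/D^{1/3}$, then $A^3=G$ \cite{Go,NP}.
\item (Frobenius; see \cite[\S7.2]{Se}.) The number of solutions of $x_1x_2^{-1}=x_3x_4^{-1}$ with all $x_i\in\cl(g)$ is
\[E=\frac{|\cl(g)|^4}{|G|}\sum_\chi\frac{|\chi(g)|^4}{\chi(1)^2},\]
where $\chi$ runs over the irreducible complex characters of $G$.
\end{itemize}

\begin{thm}
Given $n\geq2$, there exist $\epsilon,C>0$ such that, for every prime power $q$ and every generating set $A$ of $G=\SL_n(\F_q)$, either $A^3=G$ or $|A^3|\geq C|A|^{1+\epsilon}$.
\end{thm}

\begin{proof}
Suppose that $A^3\neq G$. As before, we may assume that $q>\max\{2n^2,9\}$. We put $B=A\cup A^{-1}\cup\{1\}$ and $\tau=\tau(B)$, and need only bound $\tau$ below by a power of $|A|$. So we may also assume that $\tau^{3k}\leq c|B|^\eta$. Then Prop.~\ref{p:class} gives a regular $g$ for which $X=B^4\cap\cl(g)$ has $\gg|\cl(g)|/\tau$ elements.

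By orthogonality and Lem.~\ref{l:basic}(4), $\sum_\chi|\chi(g)|^2=|C_G(g)|\ll q^{n-1}\ll D$. The sum in Frobenius's formula is therefore at most $1+|C_G(g)|^2/D^2\ll1$. By the Cauchy--Schwarz inequality,
\[\tau^6|B|\geq|B^8|\geq|XX^{-1}|\geq|X|^4/E\gg|G|/\tau^4.\]
As $A^3\neq G$ and $|A|\leq q^{n^2-1}$, we conclude that
\[\tau^{10}\gg|G|/|A|\geq D^{1/3}\gg q^{(n-1)/3}\geq|A|^{1/(3n+3)}.\qedhere\]
\end{proof}

\subsection{Final note}

All the constants above are effective, but our $\epsilon$ is very small, since $\eta=2^{-d}$ with $d=\binom{2n^2}{n^2}$. For good dependence on $n$, dimensional estimates such as those of \cite{BDH} remain the better tool. We have not treated the other groups of Lie type covered by \cite{BGT,PS}.

\end{document}
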